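\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\rank}{rank}
\newcommand{\topn}{\mathrm{top}}

\title{Maximum Matching in Parameterized Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{maximum matching} of a graph $G=(V,E)$ is a largest set of pairwise disjoint edges. Given a tree decomposition of width $k$, known algorithms find one either in time linear in $|V|$ but exponential in $k$, or in time polynomial in $k$ but superlinear in $|V|$. Whether time $k^{O(1)}|V|$ is possible goes back to the work of Fomin, Lokshtanov, Pilipczuk, Saurabh and Wrochna.

We show that it is. We give deterministic algorithms for general graphs that run in time $O(k^2|V|)$ on a path decomposition and $O(k^5|V|)$ on a tree decomposition. The same bounds follow for finding a maximum family of vertex-disjoint paths in a directed graph. The first algorithm carries the layered traversal of C\'aceres et al.\ from minimum path covers to matchings.
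\end{abstract}

\section{Introduction}

A \emph{matching} of a graph $G=(V,E)$ is a set of pairwise disjoint edges. Edmonds~\cite{edmonds} showed that a matching of maximum size can be found in polynomial time, and the algorithm of Micali and Vazirani~\cite{mv} takes time $O(\sqrt{|V|}\,|E|)$. Almost-linear time is now known for bipartite graphs through maximum flow~\cite{chen}, and a recent preprint gives a randomized $(|V|+|E|)^{1+o(1)}$-time algorithm for general graphs~\cite{openai}. No linear-time algorithm is known. Matching has therefore become a standard test case for ``FPT inside P''~\cite{gmn,mnn,cdp}, where the aim is a running time that is linear in the input size and polynomial in a structural parameter.

For graphs given with a tree decomposition of width $k$, there are three kinds of algorithms. \emph{Dynamic programming} takes time $3^kk^{O(1)}|V|$. Fomin et al.~\cite{fomin} asked whether this can be replaced by $O(k^d|V|)$ or $O(k^d|V|\log|V|)$ for a constant $d$, and gave randomized \emph{algebraic} algorithms. These compute the size of a maximum matching with $O(k^3|V|)$ operations in a field of polynomial size, and the matching itself with $O(k^4|V|\log|V|)$ such operations. Finally, Iwata, Ogasawara and Ohsaka~\cite{ioo} used \emph{divide and conquer} to obtain deterministic time $O(k(|V|+|E|))$ when $k$ is the tree-depth. This yields $O(k(|V|+|E|)\log|V|)=O(k^2|V|\log|V|)$ when $k$ is the treewidth or the pathwidth. To our knowledge, the linear form of the question has remained open, even for pathwidth. No $k^{O(1)}|V|$-time algorithm was known that outputs a maximum matching, and no deterministic one that outputs its size.

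The situation is similar for \emph{maximum vertex flow}, which asks for the largest number of internally vertex-disjoint $st$-paths in a directed graph. Here Fomin et al.~\cite{fomin} obtained time $O(k^2|V|\log|V|)$.

\subsection{Techniques and Results}

Our first result removes the logarithmic factor for pathwidth, with no loss in the dependence on $k$.

\begin{theorem}\label{thm:path}
Given a graph $G=(V,E)$ and a path decomposition of width $k$, a maximum matching can be computed deterministically in time $O(k(|V|+|E|))=O(k^2|V|)$.
\end{theorem}

Pathwidth is smaller than tree-depth, and exceeds treewidth by a factor of at most $O(\log|V|)$. Hence Theorem~\ref{thm:path} implies both bounds of~\cite{ioo} stated above.

The main idea comes from C\'aceres, Cairo, Mumey, Rizzi and Tomescu~\cite{caceres}, who removed a logarithmic factor from a divide and conquer algorithm for minimum path cover in DAGs of width $k$. They insert the vertices one at a time and repair the solution with a single path. They look for this path by a \emph{layered traversal}, which enters a deeper layer only after exhausting the layers above it. A deep search is expensive, but it raises the demand of a cut associated with each vertex it visits, and a demand never exceeds $k$.

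We use the same search order and the same kind of charging. The demands, however, rely on one-way cuts in a residual network, and matching in general graphs offers no such network. We replace them by \emph{linear dependencies}. If a search cannot succeed without passing a given cut of the layout, then the rows of the Tutte matrix on the near side of the cut acquire a new dependency. At most $2k$ independent dependencies of this kind can exist. Together with a simple count of the unsuccessful searches, this shows that at most $3k$ searches cross any cut. The matrix appears only in the analysis, and the algorithm is purely combinatorial.

Our second result answers the question for treewidth.

\begin{theorem}\label{thm:tree}
Given a graph $G=(V,E)$ and a tree decomposition of width $k$, a maximum matching can be computed deterministically in time $O(k^4(|V|+|E|))=O(k^5|V|)$.
\end{theorem}

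If $\log|V|=O(k^3)$, this follows from Theorem~\ref{thm:path}, or from~\cite{ioo}. For larger graphs we use the Tutte matrix again, to show that dynamic programming can only encounter $2^{O(k^3)}$ different tables, although each has $2^{k+1}$ entries. All its transitions can then be precomputed. Precomputing transitions is a classical device, used for treewidth in~\cite{bddflp} and recently for Courcelle's theorem in~\cite{kls}. What we need from it is that the precomputation takes time only $2^{k^{O(1)}}$. Our count combines a matrix compression in the spirit of~\cite{kw} with the zero-pattern argument that Nelson~\cite{nelson} used to count representable matroids.

A standard reduction gives the following consequence.

\begin{corollary}\label{cor:flow}
Let $G=(V,E)$ be a directed graph and let $s\ne t$ be vertices with $(s,t)\notin E$. A maximum family of internally vertex-disjoint $st$-paths can be computed deterministically in time $O(k^2|V|)$ given a path decomposition of width $k$ of the underlying undirected graph, and in time $O(k^5|V|)$ given a tree decomposition of width $k$.
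\end{corollary}

As in the earlier matching algorithms, the decomposition is part of the input. We do not treat weighted matchings, and we do not know whether the bound of Theorem~\ref{thm:path} holds for treewidth.

\section{Preliminaries}

\subsection{Basics}

Graphs are simple and undirected, except in Section~\ref{sec:flow}. We write $n=|V|$. For $X\subseteq V$, the set $N(X)$ consists of the vertices outside $X$ that have a neighbor in $X$. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$. We work on a word RAM with words of $\Theta(\log n)$ bits.

A matching $M$ \emph{covers} the endpoints of its edges and leaves the other vertices \emph{exposed}. A vertex set is \emph{coverable} in a graph if some matching of that graph covers it. The size of a maximum matching of $G$ is $\nu(G)$. A path is \emph{alternating} if its edges are alternately inside and outside $M$, and \emph{augmenting} if in addition it joins two distinct exposed vertices. A matching is maximum if and only if it has no augmenting path.

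A \emph{tree decomposition} of $G$ is a tree with a \emph{bag} $B_t\subseteq V$ at each node $t$. Every edge must lie within a bag, and the bags containing any given vertex must form a nonempty subtree. The \emph{width} is $\max_t|B_t|-1$. If the tree is a path, we have a \emph{path decomposition}. We assume that $k\ge1$ and, as usual, that the given decomposition has $O(n)$ bags. Width $k$ implies $|E|\le kn$. In a rooted decomposition, $\topn(v)$ is the highest node whose bag contains $v$. Every node counts as its own ancestor.

A \emph{layout} is an ordering $v_1,\dots,v_n$ of $V$. For $0\le j\le n$ we put
\[
V_j=\{v_1,\dots,v_j\},\qquad Q_j=N(V_j).
\]
We call the partition $(V_j,V\setminus V_j)$ \emph{cut $j$}. The \emph{width} of the layout is $\max_j|Q_j|$. The next lemma is well known~\cite{kinnersley,ks}. We include a proof because we need the running time.

\begin{lemma}\label{lem:layout}
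In time $O(kn)$ one can turn
(a) a path decomposition of width $k$ into a layout of width at most $k$, and
(b) a tree decomposition of width $k$ into a layout of width $O(k\log n)$.
\end{lemma}
\begin{proof}
(a) Order the vertices by the last bag containing them, and let $B$ be the last bag of $v_j$. A vertex $u\in Q_j$ shares a bag with a vertex of $V_j$, so it occurs in a bag that is not after $B$. Its last bag is not before $B$. Hence $Q_j\subseteq B-v_j$.

(b) Root the tree and run a depth-first search that always visits a child with a largest subtree first. Output $v$ when the search finishes $\topn(v)$. Let $t=\topn(v_j)$, and let $u\in Q_j$ be adjacent to $x\in V_j$. Since $u$ and $x$ share a bag and $u$ is output later, $\topn(u)$ is an ancestor of $\topn(x)$. The node $t$ is finished no earlier than $\topn(x)$ and no later than $\topn(u)$, so $\topn(u)$ is also an ancestor of $t$. Thus $u\in B_a$, where $a$ is the lowest common ancestor of $\topn(x)$ and $t$. If $a\ne t$, then the child of $a$ leading to $t$ was not visited first, so its subtree has at most half of the nodes of the subtree of $a$. Only $O(\log n)$ ancestors of $t$ have this property, so $Q_j$ is contained in $O(\log n)$ bags.
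\end{proof}

\subsection{The Tutte matrix}

The \emph{Tutte matrix} of $G$ is a real skew-symmetric matrix $A$ indexed by $V$. For each edge $uv$ we set $A_{uv}=-A_{vu}$ to a real number, choosing these $|E|$ numbers algebraically independent over $\mathbb{Q}$. All other entries are zero. We write $A[U]$ for the principal submatrix on $U\subseteq V$. By the theorems of Tutte~\cite{tutte} and Lov\'asz~\cite{lovasz},
\begin{equation}\label{eq:tutte}
\rank A[U]=2\nu(G[U]).
\end{equation}
Recall that if a set of rows is a basis of the row space of a skew-symmetric matrix, then the principal submatrix on those rows is nonsingular. In particular, the rank is the largest order of a nonzero principal minor. This gives the usual representation of the matching matroid~\cite{lp}.

\begin{lemma}\label{lem:rows}
A set $Z\subseteq U$ is coverable in $G[U]$ if and only if the rows of $A[U]$ indexed by $Z$ are linearly independent.
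\end{lemma}
\begin{proof}
If a matching of $G[U]$ has vertex set $B\supseteq Z$, then $A[B]$ is nonsingular by~\eqref{eq:tutte}, so the rows are independent. Conversely, extend the rows $Z$ to a row basis $B$ of $A[U]$. Then $A[B]$ is nonsingular, and $G[B]$ has a perfect matching by~\eqref{eq:tutte}.
\end{proof}

\subsection{Covering one more vertex}

We use Edmonds' blossom search from a single root~\cite{edmonds,lp}, in the linear-time implementation of Gabow and Tarjan~\cite{gt}.

\begin{lemma}[\cite{edmonds,gt}]\label{lem:edmonds}
Let $M$ be a matching of a graph $H$ and let $v$ be exposed. Let $D$ be the set of vertices reachable from $v$ by an alternating path of even length, including $v$ itself, and let $S=N_H(D)$. In time $O(|V(H)|+|E(H)|)$ one can find an augmenting path starting at $v$ or, if there is none, compute $D$ and $S$. In the latter case $H[D\cup S]$ is connected, and $H[D]$ has exactly $|S|+1$ components, all of odd size.
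\end{lemma}

Let $Z$ be a set of vertices covered by $M$. An \emph{exit path} for $(Z,v)$ is an alternating path of positive length that starts at $v$ and ends either at an exposed vertex, or with an edge of $M$ at a vertex outside $Z$. \emph{Switching} the path, that is, taking its symmetric difference with $M$, gives a matching that covers $Z+v$.

\begin{lemma}\label{lem:exit}
(a) The set $Z+v$ is coverable in $H$ if and only if there is an exit path for $(Z,v)$.
(b) In linear time one can find an exit path or, if there is none, compute $D$ and $S$. In the latter case they have the properties stated in Lemma~\ref{lem:edmonds}, and $D\subseteq Z+v$.
\end{lemma}
\begin{proof}
(a) Let $M'$ cover $Z+v$. The component of $v$ in $M\triangle M'$ is an alternating path starting at $v$. If its last edge is in $M'$, it ends at a vertex exposed by $M$. Otherwise it ends at a vertex exposed by $M'$, which lies outside $Z$. The converse follows by switching.

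(b) Attach a new pendant vertex to every covered vertex outside $Z$, and apply Lemma~\ref{lem:edmonds}. Augmenting paths from $v$ in the new graph correspond to exit paths, and even alternating paths from $v$ are the same in both graphs. If there is no exit path, then $D\subseteq Z+v$ by definition. So no pendant vertex belongs to $D\cup S$.
\end{proof}

\section{A parameterized linear time matching algorithm}\label{sec:sweep}

In this section we are given a layout of width $k$, and we compute a maximum matching in time $O(k(|V|+|E|))$. With Lemma~\ref{lem:layout}(a), this proves Theorem~\ref{thm:path}.

\subsection{Overview of the algorithm}

We start with the empty matching and process $v_1,\dots,v_n$ in order. Step $i$ tries to cover $v_i$ while keeping every covered vertex of $V_{i-1}$ covered. Later vertices carry no such guarantee and may be exposed again. This is the greedy algorithm in the matching matroid, and the only issue is how to find the exit paths quickly.

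We first look for an exit path that leaves the matching untouched on all of $V_{i-1}$. If there is none, we release more and more of the recently processed vertices, doubling the searched region each time. If $v_i$ turns out to be impossible to cover, we discard the vertices reached by the search, as in Edmonds' algorithm.

\subsection{Layers and invariants}

The algorithm maintains a matching $M$ and a list of \emph{dead sets} $T_1,T_2,\dots$. Each dead set is partitioned as $T_a=D_a\cup S_a$ and has a \emph{root} $r_a\in D_a$. A vertex is \emph{dead} if it belongs to a dead set, and \emph{live} otherwise. A vertex $v_i$ can become a root only in step $i$. Let $I_i$ be the set of vertices of $V_i$ that are not roots, so that $I_0\subseteq I_1\subseteq\dots\subseteq I_n$. After step $i$ the following hold.

\begin{description}
\item[Invariant A:] $M$ covers $I_i$, and every edge of $M$ has an endpoint in $V_i$.
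\item[Invariant B:] The dead sets are pairwise disjoint, and each induces a connected subgraph.
\item[Invariant C:] For every $a$, the graph $G[D_a]$ has $|S_a|+1$ components, all of odd size. Moreover, $D_a-r_a\subseteq I_i$ and $N(D_a)\subseteq S_a\cup T_1\cup\dots\cup T_{a-1}$.
\end{description}

These invariants make the dead sets useless to the rest of the graph.

\begin{lemma}\label{lem:dead}
Suppose that the invariants hold after step $i$, and let $M'$ be any matching of $G$ covering $I_i$. Then, for every $a$, $M'$ matches the vertices of $T_a-r_a$ among themselves and leaves $r_a$ exposed.
\end{lemma}
\begin{proof}
We use induction on $a$. No edge of $M'$ joins $T_a$ to an earlier dead set. So, by Invariant~C, every edge of $M'$ leaving a component of $G[D_a]$ ends in $S_a$. Each of the $|S_a|$ components not containing $r_a$ is odd and fully covered, so it sends an edge to $S_a$. These edges use up $S_a$. The remaining component is odd and sends out no edge, so it contains an exposed vertex, which can only be $r_a$.
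\end{proof}

Consider the start of step $i$, and suppose that $v_i$ is exposed. It is not a root, so it is live by Lemma~\ref{lem:dead}. For $0\le j<i$, let $U_j$ be the set of vertices that are neither in $V_j$ nor matched to a vertex of $V_j$. Then $v_i\in U_j$, no edge of $M$ has exactly one endpoint in $U_j$, and
\begin{equation}\label{eq:U}
V\setminus(V_j\cup Q_j)\;\subseteq\;U_j\;\subseteq\;V\setminus V_j .
\end{equation}
The \emph{layer} $H_j$ is the graph formed by $v_i$ and by all edges that join two live vertices of $U_j$ and have an endpoint in $V_i$. Both $U_j$ and $H_j$ grow as $j$ decreases. Put $Z_j=V(H_j)\cap V_{i-1}$, and note that $Z_j\subseteq I_{i-1}$.

By Invariant~A and Lemma~\ref{lem:dead}, every edge of $M$ that touches a vertex of $H_j$ is an edge of $H_j$. So $M$ restricts to a matching of $H_j$ that covers $Z_j$, and a vertex of $H_j$ is exposed there exactly when it is exposed in $G$. By an exit path of $H_j$ we mean one for $(Z_j,v_i)$. An exit path of $H_j$ is also an exit path of $H_{j'}$ for every $j'\le j$.

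\subsection{The algorithm}

If $v_i$ is covered, step $i$ does nothing. Otherwise it performs a layered traversal followed by an update.

\subsubsection{Layered traversal}

A \emph{probe} at $j$ builds $H_j$ and applies Lemma~\ref{lem:exit}(b). It has three possible outcomes.
\begin{itemize}
\item The probe is \emph{successful} if it finds an exit path.
\item It is \emph{closed} if it returns $D$ and $S$, and every edge of $G$ between a vertex of $D$ and a live vertex belongs to $H_j$.
\item It is \emph{open} otherwise.
\end{itemize}
A probe at $0$ is never open, because $U_0=V$ and $D\subseteq V_i$.

Let $w(v_l)$ be one plus the number of neighbors of $v_l$ that come after it in the layout. These neighbors lie in $Q_l$, so $w(v_l)\le k+1$. Also, $\sum_l w(v_l)=|V|+|E|$. Within step $i$ we write
\[
W(j)=\sum_{l=j+1}^{i}w(v_l).
\]
The first probe is at $j_0=i-1$. After an open probe at $j_h$, we probe at the largest index $j_{h+1}$ with $W(j_{h+1})\ge 2W(j_h)$, or at $0$ if there is no such index. The traversal stops at the first probe that is not open.

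A probe at $j$ takes time $O(W(j))$. Indeed, the earlier endpoint of every edge of $H_j$ is among $v_{j+1},\dots,v_i$, so we build $H_j$ by scanning the lists of later neighbors of these vertices. Membership in $U_j$ is decided in constant time from the position of a vertex and that of its partner in $M$. To tell closed probes from open ones, we maintain the number of live neighbors of every vertex. For each vertex of $D$, we compare this number with its degree in $H_j$. Finding $j_{h+1}$ by a backward scan takes time $O(W(j_{h+1}))$.

\subsubsection{Matching and dead set updates}

If the last probe is successful, we switch its exit path. If it is closed, we leave $M$ unchanged and append the dead set $D\cup S$ with root $v_i$. Updating the counts of live neighbors takes time $O(|V|+|E|)$ over the whole algorithm, since a vertex dies at most once.

\begin{lemma}\label{lem:correct}
The invariants hold after every step, and the final matching is maximum.
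\end{lemma}
\begin{proof}
The invariants are clearly preserved if $v_i$ was already covered. Switching an exit path covers $v_i$, exposes no vertex of $V_{i-1}$, and only adds edges with an endpoint in $V_i$. This preserves Invariant~A, and the dead sets do not change.

Suppose that the last probe, at $j$, is closed. Then $I_i=I_{i-1}$, so Invariant~A holds. The set $D\cup S$ is connected and consists of vertices that were live, which gives Invariant~B. Since the probe is closed, $G[D]=H_j[D]$, and every neighbor of $D$ is in $S$ or was already dead. Also, $D-v_i\subseteq Z_j\subseteq I_i$. Invariant~C follows from Lemma~\ref{lem:exit}(b).

After step $n$, the matching $M$ covers $I_n$, and all other vertices are roots. Switching an augmenting path would give a matching covering $I_n$ and a root, contrary to Lemma~\ref{lem:dead}.
\end{proof}

\subsection{Running time analysis}

We say that step $i$ \emph{crosses} cut $j$, where $0\le j<i$, if it makes an open probe at some index $j'\le j$. We will show that few steps cross any given cut. The first lemma turns a failed search into a linear dependency. Here $A$ is the Tutte matrix of the input graph, dead vertices included, and vectors in $\mathbb{R}^V$ are row vectors.

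\begin{lemma}\label{lem:dependency}
Suppose that $v_i$ is exposed at the start of step $i$ and that $H_j$ has no exit path. Then there is a vector $y\in\mathbb{R}^V$ such that
\begin{enumerate}
\item[(a)] $y_{v_i}=1$, and the support of $y$ is contained in $(I_{i-1}\setminus V_j)+v_i$;
\item[(b)] $(yA)_u=0$ for every $u\notin V_j\cup Q_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y=I_{i-1}\cap U_j$. The edges of $M$ inside $U_j$ cover $Y$. We claim that $Y+v_i$ is not coverable in $G[U_j]$.

Suppose that a matching $M'$ of $G[U_j]$ covers $Y+v_i$. Together with the edges of $M$ that avoid $U_j$, it forms a matching of $G$ covering $I_{i-1}$. By Lemma~\ref{lem:dead}, no edge of $M'$ joins a live vertex to a dead one. The vertices of $Z_j+v_i$ are live and lie in $V_i$, and $Z_j\subseteq Y$. So they are covered by edges of $M'$ that belong to $H_j$. By Lemma~\ref{lem:exit}(a), $H_j$ has an exit path, a contradiction.

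By Lemma~\ref{lem:rows}, the rows $Y$ of $A[U_j]$ are independent, while the rows $Y+v_i$ are dependent. Hence there is a vector $y$ supported on $Y+v_i$ with $y_{v_i}=1$ and $(yA)_u=0$ for all $u\in U_j$. Both assertions now follow from~\eqref{eq:U}.
\end{proof}

\begin{lemma}\label{lem:cross}
Every cut is crossed by at most $3k$ steps.
\end{lemma}
\begin{proof}
Fix a cut $j$. We count the steps crossing it according to the outcome of their last probe.

\emph{At most $2k$ end with a successful probe.} Let $i$ be such a step. It has an open probe at some $j'\le j$, so $H_{j'}$ has no exit path, and neither has $H_j$. Let $y^{(i)}$ be the vector given by Lemma~\ref{lem:dependency}. Since $v_i$ does not become a root, $y^{(i)}$ is supported on $I_n\setminus V_j$. Its last nonzero coordinate is $v_i$, so the vectors obtained from different steps are linearly independent.

Suppose that there are more than $2k$ of them. Since $|Q_j|\le k$, some nonzero linear combination $y$ satisfies the $2|Q_j|$ equations
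\[
y_u=0\quad\text{and}\quad(yA)_u=0\qquad\text{for all }u\in Q_j .
\]
By Lemma~\ref{lem:dependency}(b), we also have $(yA)_u=0$ for $u\notin V_j\cup Q_j$. Finally, let $u\in V_j$. All neighbors of $u$ lie in $V_j\cup Q_j$, where $y$ vanishes, so again $(yA)_u=0$. Thus $yA=0$, and the rows $I_n$ of $A$ are dependent. But the final matching covers $I_n$, which contradicts Lemma~\ref{lem:rows}.

\emph{At most $k$ end with a closed probe.} Let $i$ be such a step, and let $T=D\cup S$ be the dead set that it creates. Let $D'$ be the set returned by an open probe of this step at some $j'\le j$. There is an edge $uz$ outside $H_{j'}$ with $u\in D'$ and $z$ live. Since $u$ is a live vertex of $U_{j'}\cap V_i$, we must have $z\notin U_{j'}$. Hence $z\notin U_j$, and $z\in V_j\cup Q_j$ by~\eqref{eq:U}.

The layer of the last probe contains $H_{j'}$ and therefore all of its alternating paths, so $u\in D$. That probe is closed, so $z\in T$. Now $T$ is connected and contains both $v_i\notin V_j$ and $z\in V_j\cup Q_j$. It must therefore contain a vertex of $Q_j$. The dead sets are disjoint, so at most $|Q_j|\le k$ of them do.
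\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Correctness is Lemma~\ref{lem:correct}. Consider a step $i$ with probes at $j_0,\dots,j_s$. If $s=0$, the step takes time $O(k)$. Otherwise, $W$ at least doubles from each probe to the next, except possibly at the last one. By the choice of $j_s$ we also have $W(j_s)\le 2W(j_{s-1})+k+1$. So the probes and the switching take time $O(k+W(j_{s-1}))$.

The probe at $j_{s-1}$ is open, so the step crosses every cut $j$ with $j_{s-1}\le j<i$. Charge $w(v_{j+1})$ to each of these cuts. The charges add up to $W(j_{s-1})$. By Lemma~\ref{lem:cross}, the total time is
\[
O\Big(kn+3k\sum_{j=0}^{n-1}w(v_{j+1})\Big)=O(k(|V|+|E|)).\qedhere
\]
\end{proof}

\section{Matching on Tree Decompositions}

We now prove Theorem~\ref{thm:tree}. We describe the usual dynamic programming algorithm in terms of normalized tables, bound the number of these tables, and replace each step of the algorithm by a lookup. Throughout, $q=k+1$ and $[q]=\{1,\dots,q\}$.

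\subsection{Profiles}

A \emph{terminal graph} $H$ is a graph with $q$ distinguished vertices, the \emph{terminals}, which we identify with $[q]$. For $Y\subseteq[q]$, let $f_H(Y)$ be the size of a maximum matching of $H$ that covers no terminal outside $Y$. The \emph{profile} of $H$ is the function
\[
p_H(Y)=f_H(Y)-f_H(\emptyset).
\]
Its values lie in $\{0,\dots,q\}$.

We build terminal graphs from the \emph{empty} one, which consists of $q$ isolated terminals and has $f=0$, using three operations. Below, $f'$ refers to the result.
\begin{itemize}
\item \emph{Add the edge $ab$} between two terminals. If $a,b\in Y$, then
\[f'(Y)=\max\{f(Y),\,1+f(Y\setminus\{a,b\})\}.\]
Otherwise $f'(Y)=f(Y)$.
\item \emph{Forget $a$}. The terminal $a$ becomes an ordinary vertex, and a new isolated vertex takes over its name. Then $f'(Y)=f(Y\cup\{a\})$.
\item \emph{Join} two terminal graphs, by taking their disjoint union and identifying terminals of the same name. Then $f'(Y)=\max_{Z\subseteq Y}\big(f_1(Z)+f_2(Y\setminus Z)\big)$.
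\end{itemize}
Adding a constant to an input function shifts $f'$ by that constant and does not affect where the maxima are attained. So the profile of the result, and a maximizing choice for every $Y$, depend only on the operation and on the profiles of its inputs.

\begin{lemma}\label{lem:expression}
From a tree decomposition of width $k$, one can compute in time $O(kn)$ an expression with $O(|V|+|E|)$ operations whose value is $G$ together with $q$ isolated terminals.
\end{lemma}
\begin{proof}
Root the tree. Going down from the root, give each vertex $v$ a name $c(v)\in[q]$ at the node $\topn(v)$, so that the names within each bag are distinct. Assign each edge $uv$ to the lower of the nodes $\topn(u)$ and $\topn(v)$. The bag of this node contains both endpoints.

At a node $t$, join the empty graph with the results of all children of $t$. Then add the edge $c(u)c(v)$ for each edge $uv$ assigned to $t$, and forget $c(v)$ for each $v$ with $\topn(v)=t$. By induction, the result has the edges assigned to the subtree of $t$, and its ordinary vertices are those $v$ with $\topn(v)$ in that subtree. Each remaining $u\in B_t$ is represented by the terminal $c(u)$, and the other terminals are isolated. At the root this is the required graph.
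\end{proof}

\subsection{Counting profiles}

The \emph{zero-pattern} of a list of polynomials at a point records which of them vanish there. We use the following bound.

\begin{lemma}[R\'onyai, Babai and Ganapathy~\cite{rbg}]\label{lem:rbg}
A list of $h$ polynomials of degree at most $d$ in $\ell$ variables over a field has at most $\binom{hd+\ell}{\ell}$ zero-patterns.
\end{lemma}

\begin{lemma}\label{lem:count}
Terminal graphs with $q$ terminals have only $2^{O(q^3)}$ different profiles.
\end{lemma}
\begin{proof}
Let $H$ be a terminal graph with Tutte matrix $A$, and let $R$ be its set of ordinary vertices. Choose $R_0\subseteq R$ such that $A[R_0]$ is nonsingular and $|R_0|=\rank A[R]$, and put $R_1=R\setminus R_0$. Let $B$ be the Schur complement of $A[R_0]$ in $A$. It is skew-symmetric and indexed by $R_1\cup[q]$. For every $Y\subseteq[q]$, equation~\eqref{eq:tutte} gives
\[
2f_H(Y)=\rank A[R\cup Y]=|R_0|+\rank B[R_1\cup Y].
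\]
Taking $Y=\emptyset$ shows that $B[R_1]=0$. Therefore $2p_H(Y)=\rank B[R_1\cup Y]$.

The rows of $B$ indexed by $R_1$ are supported on $[q]$. So they are spanned by the rows of some set $J\subseteq R_1$ with $|J|\le q$. By skew-symmetry, the same holds for the columns. Deleting the rows and columns $R_1\setminus J$ thus changes none of the ranks above. After padding with zero rows and columns so that $|J|=q$, we obtain a real skew-symmetric $2q\times2q$ matrix $C$ with
\[
2p_H(Y)=\rank C[J\cup Y]\qquad\text{for all }Y\subseteq[q].
\]
These ranks are determined by which principal minors of $C$ vanish. There are at most $4^q$ such minors. They are fixed polynomials of degree at most $2q$ in the fewer than $2q^2$ entries above the diagonal. By Lemma~\ref{lem:rbg}, the number of profiles is at most $(2q\cdot4^q+2q^2)^{2q^2}=2^{O(q^3)}$.
\end{proof}

\subsection{The algorithm}

\begin{lemma}\label{lem:table}
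There is a constant $c$ such that, if $n\ge2^{cq^3}$, a maximum matching can be computed from a tree decomposition of width $k$ in time $O(kn)$.
\end{lemma}
\begin{proof}
Start with the profile of the empty graph and apply all operations to the profiles found so far, until no new profile appears. Every function generated is the profile of a terminal graph, so by Lemma~\ref{lem:count} there are $2^{O(q^3)}$ of them. Number them. For each operation and each input profile or pair of input profiles, store the number of the resulting profile and a maximizing choice for each $Y\subseteq[q]$. By brute force, all of this takes time and space $2^{O(q^3)}$. We choose $c$ so that this is at most $2^{cq^3}\le n$. Profile numbers and subsets of $[q]$ then fit in a word.

Evaluate the expression of Lemma~\ref{lem:expression} from the bottom up, using one lookup per operation, and record the profile number of every subexpression. Then traverse the expression from the top down, starting with $Y=\emptyset$. At each operation, a lookup gives the sets $Y$ for its inputs and, for an edge operation, tells us whether to take the edge. By induction on the recurrences, the edges taken in a subexpression with value $H$ and set $Y$ form a matching of size $f_H(Y)$ that covers no terminal outside $Y$. For the whole expression this size is $\nu(G)$. Both passes take time $O(|V|+|E|)$.
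\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
If $n\ge2^{cq^3}$, apply Lemma~\ref{lem:table}. Otherwise $\log n=O(k^3)$, and Lemma~\ref{lem:layout}(b) gives a layout of width $O(k^4)$. On this layout the algorithm of Section~\ref{sec:sweep} takes time $O(k^4(|V|+|E|))$.
\end{proof}

\subsection{Vertex-disjoint paths}\label{sec:flow}

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
Let $X$ be the set of out-neighbors of $s$ and $Y$ the set of in-neighbors of $t$. Some optimal family contains the path $s,u,t$ for every $u\in X\cap Y$. We output these paths and delete $X\cap Y$, $s$ and $t$. It remains to find a maximum family of disjoint paths from $X$ to $Y$, where $X$ and $Y$ are now disjoint. By shortening paths, we may require their internal vertices to lie in the set $R$ of remaining vertices outside $X\cup Y$.

Build a bipartite graph with a vertex $u^+$ for each $u\in X\cup R$ and a vertex $u^-$ for each $u\in Y\cup R$. It has an edge $u^+v^-$ for each arc $(u,v)$ for which both vertices exist. It also contains the matching $M_0=\{u^+u^-:u\in R\}$. Replacing each vertex by its copies in every bag gives a decomposition of width at most $2k+1$.

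Families of disjoint $M_0$-augmenting paths correspond exactly to families of disjoint directed paths from $X$ to $Y$ through $R$. Compute a maximum matching $M$ by Theorem~\ref{thm:path} or Theorem~\ref{thm:tree}. No such family has more than $|M|-|M_0|$ paths, and $M\triangle M_0$ contains a family with that many.
\end{proof}

\end{document}
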